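\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\sltwo}{{\mathfrak{sl}_2}}
\newcommand{\KR}{{\rm KR}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\al}{\alpha}
\numberwithin{equation}{section}

\begin{document}
\title[The $M=N$ identity by reduction to rank one]{A proof of the combinatorial Kirillov-Reshetikhin conjecture by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Di Francesco and Kedem that the restricted and unrestricted fermionic sums of a simple Lie algebra are equal. The terms with a negative vacancy number cancel in families, in each of which only the variables attached to one simple root change. Each family is an $\sltwo$ sum with a polynomial weight. The argument is the same for all types, and it uses no $Q$-system of higher rank, no representation theory and no Laurent phenomenon.
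\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the ``$M=N$ identity'' for every simple Lie algebra $\g$. We first recall where the identity comes from and how it has been proved.

By counting Bethe states, Kirillov and Reshetikhin \cite{KR} were led to a formula for the multiplicities in a tensor product of what are now called KR-modules. Their formula, the $M$-sum, is a sum of products of binomial coefficients over configurations with non-negative vacancy numbers. Its validity is known as the combinatorial Kirillov-Reshetikhin conjecture.

Dropping the condition on the vacancy numbers gives the $N$-sum, which has terms of both signs. The work of Hatayama, Kuniba, Okado, Takagi and Yamada \cite{HKOTY}, Nakajima \cite{Nakajima} and Hernandez \cite{Hernandez} shows that the $N$-sum computes the multiplicities. The equality of the two sums was conjectured in \cite{HKOTY} and proved by Di Francesco and Kedem \cite{DK08}.

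Their proof factorizes a generating function in terms of a deformed $Q$-system of $\g$, with separate computations for the non-simply laced algebras. It then uses the polynomiality of the solutions of the $Q$-system, taken from representation theory. Polynomiality was later deduced from the Laurent phenomenon for cluster algebras \cite{Ke08,DK09}. The graded identity was proved along similar lines, using quantum $Q$-systems and their Laurent property \cite{DK14,Lin}; see \cite{Ke14} for a survey.

The proof below needs neither the $Q$-system of $\g$ nor its polynomiality. Fix a simple root $\al$ and freeze the summation variables of all the other roots. The frozen variables have two effects. They add $\nu_h-n_{\al,h}\ge0$ to the given number $n_{\al,h}$ of tensor factors of length $h$ in the resulting $\sltwo$ sum. They also weight this sum by their own binomial coefficients. This weight is a polynomial in the vacancy numbers of $\al$, and its degree in the $h$-th one is at most $\nu_h$. We show that the cancellation for $\sltwo$ survives any weight with this degree bound. The reason is that a certain algebra with three generators is stable under one substitution and one derivation.

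Several ingredients are borrowed. From \cite{DK08} we take the plan of treating the vacancy numbers from the largest index downwards, summing by the binomial theorem, and recognizing the unwanted terms as a missing coefficient of a polynomial. With weight $1$, Theorem \ref{rankone} is essentially the $\sltwo$ argument of that paper. Keeping $Q_0$ as a variable until the last step is a device of \cite{DK09,DK14}. Up to a sign in the exchange relation, the invariant $z$ of Section \ref{sec:sl2} is the familiar one of the Kronecker cluster algebra \cite{SZ,CZ}, and our derivation is the bracket with $x$ in its log-canonical Poisson structure \cite{GSV}. To our knowledge, the weighted vanishing theorem and the reduction to it are new.

Section \ref{sec:def} contains the definitions and the statement of the identity. Section \ref{sec:sl2} treats weighted sums for $\sltwo$. Section \ref{sec:g} proves the identity for all $\g$, and deduces the power series form given in \cite{DK08} and the multiplicity formula.

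\section{Fermionic sums and the Kirillov-Reshetikhin conjecture}\label{sec:def}

\subsection{Definitions}
Let $\g$ be a simple Lie algebra. Its simple roots are labeled by $I_r=\{1,\dots,r\}$, its fundamental weights are $\omega_\al$, and its Cartan matrix is $C_{\al,\beta}=2(\al,\beta)/(\al,\al)$. Normalize the long roots to have square length $2$, and put $t_\al=2/(\al,\al)\in\{1,2,3\}$. Then
\begin{equation}\label{sym}
t_\beta C_{\al,\beta}=t_\al C_{\beta,\al}.
\end{equation}

We write $\Z_+$ for the non-negative integers. For $m\in\Z_+$, the binomial coefficient
$$
\binom{m+p}{m}=\frac{(p+1)(p+2)\cdots(p+m)}{m!}
$$
is a polynomial of degree $m$ in $p$. For every $p\in\Z$ we have
\begin{equation}\label{binom}
(1-w)^{-p-1}=\sum_{m\geq0}\binom{m+p}{m}w^m .
\end{equation}

Fix $k\geq1$, and call the elements of
$$J=\{(\al,i)\ :\ \al\in I_r,\ 1\leq i\leq t_\al k\}$$
\emph{sites}. Fix a dominant integral weight $\lambda=\sum_\al l_\al\omega_\al$ and $\bn=(n_{\al,i})\in\Z_+^J$. Elements of $\Z_+^J$ are extended by zero outside $J$. For $\bm\in\Z_+^J$ and $i\geq 0$, the total spin and the vacancy numbers are
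\begin{align}
q_\al&=l_\al+\sum_{\beta,j}jC_{\al,\beta}m_{\beta,j}-\sum_j jn_{\al,j},\label{spin}\\
p_{\al,i}&=\sum_j\min(i,j)\,n_{\al,j}-\sum_{\beta,j}{\rm sgn}(C_{\al,\beta})\min(|C_{\al,\beta}|j,|C_{\beta,\al}|i)\,m_{\beta,j}.\label{vac}
\end{align}
By \eqref{sym}, we may also write
\begin{equation}\label{vactwo}
p_{\al,i}=\sum_j\min(i,j)\,n_{\al,j}-\sum_{\beta,j}C_{\al,\beta}\min\Big(j,\frac{t_\beta}{t_\al}\,i\Big)m_{\beta,j}.
\end{equation}

We call $\bm$ a \emph{configuration} if $q_\al=0$ for all $\al$. Since $C$ is invertible, this condition fixes $\sum_j jm_{\beta,j}$ for each $\beta$, so there are finitely many configurations. By \eqref{vactwo}, every configuration satisfies
\begin{equation}\label{top}
p_{\al,i}=l_\al\geq0\qquad(i\geq t_\al k).
\end{equation}

\subsection{The $M$-sum and the $N$-sum}
Put
$$
W(\bm)=\prod_{(\al,i)\in J}\binom{m_{\al,i}+p_{\al,i}}{m_{\al,i}}.
$$
The two fermionic sums are the following sums over configurations:
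$$
N^{(k)}_{\lambda,\bn}=\sum_{\bm}W(\bm),\qquad
M^{(k)}_{\lambda,\bn}=\sum_{\bm\,:\ \text{all }p_{\al,i}\geq0}W(\bm).
$$
The identity to be proved is
\begin{equation}\label{MN}
M^{(k)}_{\lambda,\bn}=N^{(k)}_{\lambda,\bn}.
\end{equation}

For fixed $\lambda$ and finitely supported $\bn$, both sums are independent of $k$ once $k$ is large. Their stable values are denoted by $M_{\lambda,\bn}$ and $N_{\lambda,\bn}$. The link with representation theory is the next result. It plays no part in the proof of \eqref{MN} and is used only in Corollary \ref{KRcor}.

\begin{thm}[{\cite[Theorem 8.1]{HKOTY}, \cite{Nakajima,Hernandez}}]\label{Nthm}
Let $\KR_{\al,i}$ be a Kirillov-Reshetikhin module of highest weight $i\omega_\al$ over the untwisted quantum affine algebra $U_q(\widehat\g)$, with $q$ generic. The multiplicity of the irreducible $U_q(\g)$-module $V(\lambda)$ in $\bigotimes_{\al,i}\KR_{\al,i}^{\otimes n_{\al,i}}$ is $N_{\lambda,\bn}$.
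\end{thm}

\section{Recursion relations and weighted sums for $\sltwo$}\label{sec:sl2}

\subsection{The $Q$-system}
Let $R=\Q[x^{\pm1},y^{\pm1}]$, regarded as a subring of the ring $\widehat R=\Q[x^{\pm1}]((y^{-1}))$ of Laurent series in $y^{-1}$. Define a ring homomorphism $\sigma:R\to\widehat R$ by
$$
\sigma(x)=y,\qquad \sigma(y)=\frac{y^2-1}{x}.
$$
Both images are units of $\widehat R$, so $\sigma$ is well defined. It is one step of the recursion $Q_{j+1}Q_{j-1}=Q_j^2-1$. Put
$$
z=\frac{x^2+y^2-1}{xy},\qquad A=\Q[x,y,z]\subset R,\qquad P=-1-y\frac{\partial}{\partial y}.
$$

\begin{lemma}\label{algebra}
Let $F\in A$. Then
\begin{enumerate}
\item[(a)] $\sigma(F)\in A$;
\item[(b)] $x^\nu P^eF\in A$ for all integers $0\leq e\leq\nu$;
\item[(c)] $F(1,y)$ is a polynomial in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y'=\sigma(y)$. Then $y'=yz-x\in A$. Since $y^2-1=xy'$,
$$
\sigma(z)=\frac{y^2-1+y'^2}{yy'}=\frac{x+y'}{y}=z .
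$$

(b) The derivation $D=xy\,\partial/\partial y$ satisfies $Dx=0$, $Dy=xy$ and $Dz=2y-xz$. Hence $D$ preserves $A$, and so does $xP=-x-D$. As $P$ commutes with multiplication by $x$, we have $x^\nu P^e=x^{\nu-e}(xP)^e$.

(c) At $x=1$ we have $z=y$.
\end{proof}

\subsection{Generating functions}
Fix $i\geq1$, numbers $\nu_1,\dots,\nu_i\in\Z_+$, and two integers $p_i,p_{i+1}$. For $(m_1,\dots,m_i)\in\Z_+^i$, define $p_{i-1},\dots,p_0$ by
\begin{equation}\label{rec}
p_{j-1}=2p_j-p_{j+1}+2m_j-\nu_j\qquad(1\leq j\leq i).
\end{equation}
Solving the recursion gives
\begin{equation}\label{solved}
p_j=c_j+2\sum_{h=j+1}^i(h-j)m_h\qquad(0\le j\le i),
\end{equation}
where the $c_j$ do not depend on $m_1,\dots,m_i$.

\begin{thm}\label{rankone}
Suppose that $p_i<0\leq p_{i+1}$. Let $f$ be a polynomial over $\Q$ in $i$ variables, of degree at most $\nu_j$ in the $j$-th variable for each $j$. Then
\begin{equation}\label{vanish}
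\sum_{\substack{m_1,\dots,m_i\geq0\\ p_0=0}}f(p_1,\dots,p_i)\prod_{j=1}^i\binom{m_j+p_j}{m_j}=0 .
\end{equation}
\end{thm}

\begin{proof}
By linearity we may take $f=\prod_j p_j^{e_j}$ with $0\leq e_j\leq\nu_j$. For $0\leq j\leq i$, define
$$
F_j=\sum_{m_{j+1},\dots,m_i\geq0}x^{p_{j+1}+1}\,y^{-p_j-1}\prod_{h=j+1}^i p_h^{e_h}\binom{m_h+p_h}{m_h}.
$$
By \eqref{solved}, the powers of $y$ are bounded above and each comes from finitely many terms. So $F_j\in\widehat R$.

We show by descending induction that $F_j\in A$. The hypothesis on $p_i$ and $p_{i+1}$ gives $F_i=x^{p_{i+1}+1}y^{-p_i-1}\in\Q[x,y]\subset A$.

Suppose that $F_j\in A$ for some $j\geq1$. The operator $P$ multiplies the monomial $x^{p_{j+1}+1}y^{-p_j-1}$ by $p_j$. Therefore, by \eqref{binom} with $w=y^{-2}$ and by \eqref{rec},
\begin{align*}
\sigma\big(x^{\nu_j}P^{e_j}\,x^{p_{j+1}+1}y^{-p_j-1}\big)
&=p_j^{e_j}\,x^{p_j+1}\,y^{p_{j+1}+\nu_j+1}\,(y^2-1)^{-p_j-1}\\
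&=\sum_{m_j\geq0}p_j^{e_j}\binom{m_j+p_j}{m_j}\,x^{p_j+1}y^{-p_{j-1}-1}.
\end{align*}
By definition, $F_{j-1}$ is obtained from $F_j$ by replacing each monomial $x^{p_{j+1}+1}y^{-p_j-1}$ by this last series. We may collect like terms in $F_j$ first, because every coefficient involved is a finite sum. Only finitely many monomials then remain, since $F_j\in R$. Hence
$$
F_{j-1}=\sigma\big(x^{\nu_j}P^{e_j}F_j\big),
$$
and this lies in $A$ by Lemma \ref{algebra}(a),(b).

Thus $F_0\in A$. The left side of \eqref{vanish} is the coefficient of $y^{-1}$ in $F_0(1,y)$, which is zero by Lemma \ref{algebra}(c).
\end{proof}

\section{The HKOTY identity for any simple Lie algebra}\label{sec:g}

\subsection{Reduction to one root}

\begin{lemma}\label{reduction}
Fix $\al\in I_r$, and fix the $m_{\beta,j}$ for all $\beta\neq\al$. There exist $\nu_1,\nu_2,\ldots\in\Z_+$, almost all zero, and a polynomial $f$ over $\Q$ of degree at most $\nu_h$ in its $h$-th variable for each $h$, such that for all values of the $m_{\al,h}$,
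\begin{gather}
p_{\al,i}=\sum_{h\geq1}\min(i,h)(\nu_h-2m_{\al,h})\qquad(i\geq0),\label{eff}\\
\prod_{(\beta,j)\in J,\ \beta\neq\al}\binom{m_{\beta,j}+p_{\beta,j}}{m_{\beta,j}}=f(p_{\al,1},p_{\al,2},\dots).\label{weight}
\end{gather}
\end{lemma}

\begin{proof}
For a site $(\beta,j)$ with $\beta\neq\al$, let
$$\phi_{\beta,j}(i)=\min(|C_{\al,\beta}|j,|C_{\beta,\al}|i).$$
By \eqref{vac}, this number is both the coefficient of $m_{\beta,j}$ in $p_{\al,i}$ and the coefficient of $m_{\al,i}$ in $p_{\beta,j}$.

As a function of $i\in\Z_+$, it is integer-valued, concave, zero at $i=0$, and eventually constant. So the numbers
$$G_{\beta,j}(h)=2\phi_{\beta,j}(h)-\phi_{\beta,j}(h-1)-\phi_{\beta,j}(h+1)\qquad(h\geq1)$$
are non-negative integers, almost all zero, and
$$
\phi_{\beta,j}(i)=\sum_{h\geq1}G_{\beta,j}(h)\min(i,h).
$$
Indeed, the two sides have the same second differences, vanish at $0$, and are eventually constant. Substituting this in \eqref{vac} gives \eqref{eff}, with
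$$
\nu_h=n_{\al,h}+\sum_{\beta\neq\al,\ j}G_{\beta,j}(h)\,m_{\beta,j}.
$$

Now write ``const'' for quantities that do not depend on $m_{\al,1},m_{\al,2},\dots$. For $\beta\neq\al$, the same expansion and \eqref{eff} give
$$
p_{\beta,j}={\rm const}+\sum_hG_{\beta,j}(h)\sum_i\min(i,h)\,m_{\al,i}
={\rm const}-\frac12\sum_hG_{\beta,j}(h)\,p_{\al,h}.
$$
Thus the factor of \eqref{weight} at $(\beta,j)$ is a polynomial in the $p_{\al,h}$. Its degree in $p_{\al,h}$ is $0$ if $G_{\beta,j}(h)=0$, and at most $m_{\beta,j}$ otherwise. In either case the degree is at most $G_{\beta,j}(h)m_{\beta,j}$. The product therefore has degree at most $\nu_h-n_{\al,h}\leq\nu_h$ in $p_{\al,h}$.
\end{proof}

\subsection{Cancellation of the terms with a negative vacancy number}

\begin{thm}\label{main}
For every simple Lie algebra $\g$, every $k\geq1$, every dominant integral weight $\lambda$ and every $\bn\in\Z_+^J$, we have $M^{(k)}_{\lambda,\bn}=N^{(k)}_{\lambda,\bn}$.
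\end{thm}

\begin{proof}
Call a configuration \emph{bad} if it has a negative vacancy number. We must show that the sum of $W$ over the bad configurations is zero.

Order the sites by increasing $i/t_\al$, breaking ties in any fixed way. Let $\bm$ be bad, and let $(\al,i)$ be the last site at which its vacancy number is negative. By \eqref{top}, such a site exists and $i<t_\al k$. Hence $(\al,i+1)$ is a later site, and
\begin{equation}\label{signs}
p_{\al,i}<0\leq p_{\al,i+1}.
\end{equation}

Let $X(\bm)\subset\Z_+^J$ be the set obtained by letting $m_{\al,1},\dots,m_{\al,i}$ vary, while keeping fixed the number $d=\sum_{h\leq i}hm_{\al,h}$ and all the other entries of $\bm$. By \eqref{spin}, the elements of $X(\bm)$ are configurations.

If $j/t_\beta\geq i/t_\al$ and $h\leq i$, then by \eqref{vactwo} the coefficient of $m_{\al,h}$ in $p_{\beta,j}$ is $-C_{\beta,\al}h$. So $p_{\beta,j}$ is constant on $X(\bm)$ when $(\beta,j)$ is $(\al,i)$ or any later site. All elements of $X(\bm)$ are therefore bad, with the same last negative site $(\al,i)$. It follows that the sets $X(\bm)$ partition the bad configurations, and it suffices to show that $W$ sums to zero on each of them.

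Apply Lemma \ref{reduction} to $\al$, and write $m_h=m_{\al,h}$ and $p_h=p_{\al,h}$. Taking second differences in \eqref{eff} shows that these numbers satisfy \eqref{rec}, with $p_0=0$. The values $p_i$ and $p_{i+1}$ are constant on $X(\bm)$, and we use them as the initial values in \eqref{rec}. For arbitrary $(m_1,\dots,m_i)$, equation \eqref{solved} then reads $p_0=c_0+2\sum_{h\le i}hm_h$, and evaluating at $\bm$ gives $c_0=-2d$. So $X(\bm)$ is exactly the range of summation in \eqref{vanish}.

For $h>i$, both $m_h$ and $p_h$ are constant on $X(\bm)$. Hence, by \eqref{weight}, on $X(\bm)$ we have
$$
W=\tilde f(p_1,\dots,p_i)\prod_{h=1}^i\binom{m_h+p_h}{m_h},
$$
where $\tilde f$ is a constant multiple of $f$ with constants substituted for the variables $p_h$, $h>i$. Its degree in $p_h$ is at most $\nu_h$. By \eqref{signs} and Theorem \ref{rankone}, the sum of $W$ over $X(\bm)$ is zero.
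\end{proof}

\begin{example}
Take $\g=B_2$ with the root $2$ short, $k=3$ and $\lambda=2\omega_1$. Let $n_{2,6}=1$ be the only non-zero entry of $\bn$. In a configuration, $m_{1,1}=1$ and the $m_{2,h}$ are the multiplicities of the parts of a partition of $4$. All five configurations are bad, with last negative site $(2,5)$, and they form one set $X(\bm)$. Here $\nu_2=\nu_6=1$, and $f=1-p_{2,2}/2$.
$$
\begin{array}{c|ccccc}
\text{partition}&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\ \hline
\text{product of the binomials of the root $2$}&-1&2&3&-9&5\\
f&1&2&3&3&3
\end{array}
$$
The weighted sum is $-1+4+9-27+15=0$. The degree bound cannot be dropped: $\nu_1=0$, and the weight $p_{2,1}$ would give $-4$.
\end{example}

\subsection{Identities of power series and of multiplicities}
In \cite{DK08}, the identity \eqref{MN} is obtained as the constant term of an identity of power series. That identity follows from Theorem \ref{main}. Put $q_{\al,i}=p_{\al,i}+q_\al$ and
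$$
Z^{(k)}_{\lambda,\bn}(u_1,\dots,u_r)=\sum_{\bm\in\Z_+^J}\ \prod_\al u_\al^{q_\al}\prod_{(\al,i)\in J}\binom{m_{\al,i}+q_{\al,i}}{m_{\al,i}}.
$$

\begin{cor}
The part of $Z^{(k)}_{\lambda,\bn}$ with non-negative powers of all the $u_\al$ is unchanged if the sum is restricted to those $\bm$ with $q_{\al,i}\geq0$ at every site.
\end{cor}

\begin{proof}
Let $b_1,\dots,b_r\in\Z_+$, and form $\bn'$ from $\bn$ by adding $b_\al$ to $n_{\al,1}$ for each $\al$. This lowers $q_\al$ by $b_\al$ and raises $p_{\al,i}$ by $b_\al$ for all $i\geq1$. So the coefficient of $\prod_\al u_\al^{b_\al}$ is $N^{(k)}_{\lambda,\bn'}$ in the full sum and $M^{(k)}_{\lambda,\bn'}$ in the restricted sum.
\end{proof}

\begin{cor}[The combinatorial Kirillov-Reshetikhin conjecture]\label{KRcor}
The multiplicity of $V(\lambda)$ in $\bigotimes_{\al,i}\KR_{\al,i}^{\otimes n_{\al,i}}$ is $M_{\lambda,\bn}$.
\end{cor}

\begin{proof}
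Combine Theorem \ref{Nthm} with Theorem \ref{main} for large $k$.
\end{proof}

\section{Conclusion}
The cancellation behind the $M=N$ identity is finer than the identity itself: it already takes place when the variables of a single root are summed. The other roots enter only through the symmetry and concavity of $\min(|C_{\al,\beta}|j,|C_{\beta,\al}|i)$, which give the degree bound in Lemma \ref{reduction}.

The assumption that $C$ is of finite type served only to make the sums finite. The sets $X(\bm)$ preserve each of the numbers $\sum_j jm_{\beta,j}$. Once these numbers are prescribed, the same proof therefore gives \eqref{MN} for any symmetrizable generalized Cartan matrix, with positive integers $t_\al$ satisfying \eqref{sym}.

We have not considered the graded identity of \cite{DK14,Lin}. It would be interesting to know whether it admits a similar reduction to rank one.

\end{document}
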